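\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\bord}{Bord}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Int}{Int}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{\large\textbf{An Elementary Proof that TQFTs Do Not Detect Homotopy Type}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Novey has shown that ordinary TQFTs detect neither the homotopy type nor the stable isomorphism type of simply connected closed manifolds of any dimension $\geq 6$, or of non-simply connected closed $5$-manifolds. Her proof uses Freedman's classification, Kirby--Siebenmann smoothing theory, and the stable invariance theorem of Reutter and Schommer-Pries. We give a short proof that uses none of these and applies to all TQFTs, ordinary or not, over any field. Our counter-examples are obtained from two explicit torus bundles by surgery on circles. Their partition functions agree by reduction to a finite field, and their cohomology rings differ by a calculation with binary quadratic forms.
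\end{abstract}

\tableofcontents

\section{Introduction}

Manifolds are oriented and diffeomorphisms preserve orientation, but homotopy equivalences are not required to. Cohomology has integer coefficients unless others are shown. We write $\bord_n$ for any one of the smooth, topological, and formally smooth (FS) bordism categories considered in \cite{novey}.

\begin{definition}
An $n$-dimensional \textbf{TQFT} over a field $\Bbbk$ is a symmetric monoidal functor $\cZ$ from $\bord_n$ to vector spaces, or super vector spaces, over $\Bbbk$.
\end{definition}

A TQFT assigns a scalar $\cZ(M)\in\Bbbk$ to each closed $n$-manifold $M$. We prove that all of these scalars together do not determine the homotopy type of $M$.

\begin{theoremalpha}\label{thm:main}
For each $n\geq5$ there are closed, connected, smooth $n$-manifolds $M$ and $M'$ with the following properties.
\begin{enumerate}
\item They are simply connected if $n\geq 6$, and have infinite fundamental groups if $n=5$.
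\item $\cZ(M)=\cZ(M')$ for every smooth, topological, or FS TQFT $\cZ$ over any field.
\item They are not homotopy equivalent, and do not become so after connected sums with any number of products of two spheres. In particular, they are not stably isomorphic in any of the three categories.
\end{enumerate}
\end{theoremalpha}

Restricting to ordinary TQFTs over $\mathbb{C}$ gives Novey's main theorem \cite[Theorem~A]{novey}.

\subsection{Ordinary TQFTs and Previous Results}

A complex TQFT is called \emph{ordinary} when all of the algebras $\cZ(S^{q-1}\times K)$, with $K$ closed of dimension $n-q$, are semisimple. Two $2k$-manifolds are \emph{stably isomorphic} when connected sums with copies of $S^k\times S^k$ make them isomorphic. Building on \cite{reutter}, Reutter and Schommer-Pries \cite{rsp} proved that ordinary TQFTs take equal values on stably isomorphic manifolds. They also proved a converse in the smooth category under a finiteness hypothesis, which in dimension $6$ says that $\pi_1$ and $\pi_2$ are finite. In dimension $5$, Kreck and Teichner \cite{kt} proved that TQFTs separate simply connected closed smooth manifolds, so the $5$-manifolds in Theorem \ref{thm:main} cannot be made simply connected.

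Novey's examples show that the hypothesis on $\pi_2$ is needed. She multiplies Freedman's $4$-manifolds with intersection forms $E_8\oplus E_8$ and $E_{16}$ by a sphere, and applies the theorem of Reutter and Schommer-Pries to a dimensionally reduced TQFT. These $4$-manifolds have no smooth structure. To reach smooth TQFTs, she therefore constructs the FS bordism category and compares it with the smooth one by Kirby--Siebenmann theory.

Like Novey, we tell our manifolds apart by a quadratic form on $H^2$. Our reason for the equality of partition functions is different, and is closest to the work of Funar \cite{funar}. He showed that $3$-dimensional torus bundles have the same Turaev--Viro invariants when their monodromies are conjugate modulo every integer. Non-conjugate matrices with this property go back to Stebe \cite{stebe}. Funar relies on the congruence property of the relevant representations of $\SL_2(\ZZ)$. We need no such theorem, because we place the $2\times 2$ matrix in the corner of a $4\times4$ shear, where it acts through its \emph{additive} group.

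Two further ideas are borrowed. Reducing a finitely generated linear group to a finite field is Mal'cev's argument \cite{malcev}. It was applied to TQFTs by Yang \cite{yang}, for surface bundles, and by Gripaios and Randal-Williams \cite{grw}, who reglue along a separating hypersurface to show that no TQFT detects the Milnor sphere. Surgery on the zero section of a torus bundle whose monodromy $A$ has $\det(A-I)=\pm1$ is a construction of Cappell and Shaneson \cite{cs}.

\subsection{Summary of the Proof and Organization of the Paper}

The counter-examples come from the matrices
\[
P_1=\begin{pmatrix}0&1\\1&12\end{pmatrix},\qquad
P_2=\begin{pmatrix}7&12\\3&5\end{pmatrix},
\]
both of determinant $-1$.\footnote{They describe multiplication by $6+\sqrt{37}$ on two inequivalent ideals of $\ZZ[\sqrt{37}]$, a classical example of an order of class number $3$. We verify directly everything that we use about them.} In Section \ref{sec:alg}, we show that a conjugation-invariant matrix coefficient of a finite-dimensional representation of the additive group $\Mat_2(\ZZ)$ takes the same value at $P_1$ and $P_2$.

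In Section \ref{sec:man}, we attach a closed $n$-manifold $M_P$ to each $P\in\Mat_2(\ZZ)$, in such a way that $P\mapsto\cZ(M_P)$ is a matrix coefficient of this kind.

\begin{theoremalpha}[Theorem \ref{thm:equal}]
Every $n$-dimensional TQFT takes the same value on $M_{P_1}$ and $M_{P_2}$.
\end{theoremalpha}

In Section \ref{sec:htpy}, we compute fundamental groups and cup products, and complete the proof of Theorem \ref{thm:main}. Section \ref{sec:spin} adds that the examples can be chosen to be spinnable or non-spinnable.

Besides basic algebraic and differential topology, we use three textbook facts: the disk theorem, the surjectivity of $\SL_2(\ZZ)\to\SL_2(\ZZ/N)$, and the Nullstellensatz over $\ZZ$. Since our manifolds differ from Novey's, we do not reprove her statements about her particular pairs, including the highly connected ones, or her equivalence of bordism categories.

\section{Congruences and Matrix Coefficients}\label{sec:alg}

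\begin{lemma}\label{lem:local}
For every $N\geq1$ there is $g\in\SL_2(\ZZ)$ with $gP_1g^{-1}\equiv P_2 \pmod N$.
\end{lemma}

\begin{proof}
The matrices
\[
G_2=\begin{pmatrix}2&2\\-1&1\end{pmatrix},\qquad
G_3=\begin{pmatrix}3&33\\1&14\end{pmatrix}
\]
satisfy $G_pP_1=P_2G_p$ and $\det G_p=p^2$. Modulo any prime power, at least one of $G_2/2$ and $G_3/3$ is defined. It has determinant $1$ and conjugates $P_1$ to $P_2$. The Chinese remainder theorem gives a conjugating matrix in $\SL_2(\ZZ/N)$, and the reduction map $\SL_2(\ZZ)\to\SL_2(\ZZ/N)$ is surjective \cite[Lemma~1.38]{shimura}.
\end{proof}

\begin{proposition}\label{prop:coeff}
Let $V$ be a finite-dimensional vector space over $\Bbbk$, let $\rho:(\Mat_2(\ZZ),+)\to\GL(V)$ be a homomorphism, and let $\alpha\in V$ and $\beta\in V^*$. If the function $f(P)=\beta(\rho(P)\alpha)$ is invariant under conjugation of $P$ by $\SL_2(\ZZ)$, then $f(P_1)=f(P_2)$.
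\end{proposition}

\begin{proof}
Suppose that $\delta=f(P_1)-f(P_2)$ is nonzero. Identify $V$ with $\Bbbk^d$. Let $R\subset\Bbbk$ be the subring generated by $\delta^{-1}$ and the entries of $\alpha$, $\beta$, and $\rho(\pm e_{ij})$, where the $e_{ij}$ are the four matrix units. Then $\rho$ takes values in $\GL_d(R)$, and $\delta$ is a unit of $R$.

Choose a maximal ideal $\mathfrak m\subset R$. A field that is finitely generated as a ring is finite \cite[Chapter~V, \S3.4]{bourbaki}, so $\GL_d(R/\mathfrak m)$ has finite order $N$. By Lemma \ref{lem:local}, we can write $gP_1g^{-1}=P_2+NB$ with $g\in\SL_2(\ZZ)$ and $B\in\Mat_2(\ZZ)$. Then
\[
\rho(gP_1g^{-1})=\rho(P_2)\rho(B)^N\equiv\rho(P_2)\pmod{\mathfrak m}.
\]
Hence the unit $\delta=f(gP_1g^{-1})-f(P_2)$ lies in $\mathfrak m$, a contradiction.
\end{proof}

\section{The Counter-Examples and Their Partition Functions}\label{sec:man}

\subsection{Surgered Torus Bundles}

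Fix $n=4+m$ with $m\geq1$, and write $T^r=\RR^r/\ZZ^r$. We first fix a manifold $C$ with boundary $S^3\times T^m$. If $m=1$, let $C=D^4\times S^1$. If $m\geq2$, place the $m$ coordinate circles of $T^m$ over distinct interior points of $D^4$, and let $C$ be the result of surgery on these disjoint circles in $D^4\times T^m$, using the product framings.

Let $\varphi$ be a diffeomorphism of $T^4$ that is the identity near $0$, and put
\[
Y_\varphi=\big(T^4\times[0,1]\big)\big/\,(x,1)\sim(\varphi(x),0),
\qquad E_\varphi=Y_\varphi\times T^{m-1}.
\]
Thus $E_\varphi$ is a $T^4$-bundle over $T^m$. Let $\mathcal O$ be the component containing $0$ of the interior of the fixed set of $\varphi$. An orientation-preserving embedding $D^4\to\mathcal O$ determines a copy of $D^4\times T^m$ in $E_\varphi$. We define $M(\varphi)$ by replacing this copy with $C$.

\begin{lemma}\label{lem:choices}
The diffeomorphism type of $M(\varphi)$ does not depend on the embedding of $D^4$. It is unchanged when $\varphi$ is conjugated by a diffeomorphism fixing $0$, or is isotoped relative to a neighborhood of $0$.
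\end{lemma}

\begin{proof}
A diffeomorphism $\gamma$ of $T^4$ induces a diffeomorphism $E_\varphi\to E_{\gamma\varphi\gamma^{-1}}$. It carries the copy of $D^4\times T^m$ defined by an embedding $e$ to the one defined by $\gamma e$, respecting the parametrizations. By the disk theorem \cite{palais}, two orientation-preserving embeddings of $D^4$ in the connected $4$-manifold $\mathcal O$ differ by a diffeomorphism $\gamma$ with compact support in $\mathcal O$. Such a $\gamma$ commutes with $\varphi$, which proves independence of $e$. Taking instead any $\gamma$ that fixes $0$ proves invariance under conjugation. Finally, an isotopy relative to a neighborhood of a small $D^4$ gives a diffeomorphism of mapping tori that is the identity on $D^4\times S^1$.
\end{proof}

Choose a smooth map $\eta:T^2\to\RR^2$ such that $\eta(v)=v$ in the standard chart near $0$. Define $h:T^2\to T^2$ by $h(v)=v-\eta(v)$, so that $h$ vanishes near $0$. For $P\in\Mat_2(\ZZ)$, consider the following shears of $T^4=T^2\times T^2$:
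\[
\lambda(u,v)=\big(u,\ v+h(u)\big),\qquad
\psi_P(u,v)=\big(u+Ph(v),\ v\big).
\]
They are diffeomorphisms, all equal to the identity on one neighborhood of $0$, and
\begin{equation}\label{eq:add}
\psi_{P+Q}=\psi_P\psi_Q.
\end{equation}

\begin{definition}
We set $M_P=M(\psi_P\lambda)$.
\end{definition}

\begin{lemma}\label{lem:conj}
For $g\in\SL_2(\ZZ)$, the manifolds $M_P$ and $M_{gPg^{-1}}$ are diffeomorphic.
\end{lemma}

\begin{proof}
Conjugating $\psi_P\lambda$ by $g\times g$ replaces $P$ with $gPg^{-1}$ and $\eta$ with $g\eta g^{-1}$. The maps $g\eta g^{-1}$ and $\eta$ agree near $0$, so linear interpolation between them gives an isotopy to $\psi_{gPg^{-1}}\lambda$ relative to a neighborhood of $0$. Now apply Lemma \ref{lem:choices}.
\end{proof}

\subsection{Partition Functions}

\begin{theorem}\label{thm:equal}
$\cZ(M_{P_1})=\cZ(M_{P_2})$ for every $n$-dimensional smooth, topological, or FS TQFT $\cZ$.
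\end{theorem}

\begin{proof}
A smooth manifold is a topological manifold, and its own tangent microbundle makes it an FS manifold. Forgetting structure in either way respects diffeomorphisms, disjoint unions, and gluing. A topological or FS TQFT therefore restricts to a smooth one, and we may assume that $\cZ$ is smooth.

Use the same small disk $D^4$ for every $P$, and let $F=(T^4\setminus\Int D^4)\times T^{m-1}$. Then $M_P$ is the union of $C$ with the mapping torus of $\psi_P\lambda\times\id:F\to F$. Cut the manifold $M_0$ belonging to the zero matrix into the two pieces
\[
W=F\times[0,\tfrac12],\qquad W'=\big(F\times[\tfrac12,1]\big)\cup C,
\]
with common boundary $\Sigma$. Let $\Psi_P:\Sigma\to\Sigma$ be $\psi_P\times\id$ on $F\times\{0\}$ and the identity elsewhere. All the $\Psi_P$ are the identity on one neighborhood of the corners of $W$, and we round the corners inside that neighborhood.

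Gluing $W'$ to $W$ by $\Psi_P$ changes the identification $(x,1)\sim(\lambda(x),0)$ into $(x,1)\sim(\psi_P\lambda(x),0)$ and changes nothing else. Thus $M_P$ is the composite of three bordisms: $W':\varnothing\rightsquigarrow\Sigma$, the mapping cylinder of $\Psi_P$, and $W:\Sigma\rightsquigarrow\varnothing$. Writing $\rho(P)$ for the value of $\cZ$ on the mapping cylinder, we obtain
\[
\cZ(M_P)=\cZ(W)\circ\rho(P)\circ\cZ(W').
\]
By \eqref{eq:add}, $\rho$ is a representation of $(\Mat_2(\ZZ),+)$ on $\cZ(\Sigma)$. This space is finite-dimensional, because $\Sigma$ is dualizable and $\cZ$ preserves duals. By Lemma \ref{lem:conj}, the function $P\mapsto\cZ(M_P)$ is conjugation-invariant. Proposition \ref{prop:coeff} completes the proof.
\end{proof}

\section{Homotopy Types of the Counter-Examples}\label{sec:htpy}

From now on $P$ is $P_1$ or $P_2$, and we abbreviate $Y=Y_{\psi_P\lambda}$ and $E=E_{\psi_P\lambda}$. Scaling $\eta$ to zero gives an isotopy, fixing the point $0$, from $\psi_P\lambda$ to the linear map
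\[
A=UL,\qquad U=\begin{pmatrix}I&P\\0&I\end{pmatrix},\quad L=\begin{pmatrix}I&0\\I&I\end{pmatrix}.
\]
We have $(A-I)(u,v)=(P(u+v),u)$. Since $\det P=-1$, the matrix $A-I$ is invertible over $\ZZ$.

\subsection{Fundamental Groups}

\begin{lemma}\label{lem:pi1}
The group $\pi_1(M_P)$ is infinite if $n=5$ and trivial if $n\geq6$.
\end{lemma}

\begin{proof}
We have $\pi_1(E)=(\ZZ^4\rtimes_A\ZZ)\times\ZZ^{m-1}$. If $n=5$, then $M_P=E$. If $n\geq6$, van Kampen's theorem shows that the surgeries divide this group by the normal closure of $\pi_1(\{0\}\times T^m)$. The quotient is $\ZZ^4/(A-I)\ZZ^4=0$.
\end{proof}

\subsection{Cup Products}

\begin{definition}
For a space $X$, let $\Pi(X)\subset H^4(X)$ be the subgroup generated by the products $ab$ with $a,b\in H^2(X)$. Let $\Pi_0(X)$ be the subgroup generated by those products $ab$ for which $a^2=0$. We say that $X$ \textbf{has a generating square} if $\Pi(X)/\Pi_0(X)$ is generated by $c^2$ for some $c\in H^2(X)$.
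\end{definition}

This property depends only on the graded cohomology ring, so it is a homotopy invariant. We first check that it is insensitive to our surgeries and to stabilization.

\begin{lemma}\label{lem:surgery}
The manifold $M_P$ has a generating square if and only if $E$ does. Moreover, if $X$ and $K$ are closed connected $n$-manifolds and $\Pi(K)=0$, then $X\#K$ has a generating square if and only if $X$ does.
\end{lemma}

\begin{proof}
For the first claim we may assume $n\geq6$. Let $E^\circ$ be the exterior of the surgery circles, which lies in both $E$ and $M_P$. It suffices to show that both restriction maps to $E^\circ$ are bijective on $H^2$ and injective on $H^4$. By excision, $H^i(E,E^\circ)=0$ for $i\leq n-2$, which settles the case of $E$. Likewise, $H^i(M_P,E^\circ)=0$ for $i\neq2,n$. The coboundary $H^1(E^\circ)\to H^2(M_P,E^\circ)=\ZZ^m$ is evaluation on parallel copies of the $m$ circles, and the classes pulled back from $T^m$ show that it is onto. The exact sequence of the pair now settles the case of $M_P$.

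For the second claim, since $n\geq 5$, we have $H^i(X\#K)=H^i(X)\oplus H^i(K)$ for $i=2,4$. The product of degree $2$ classes is $(a,a')(b,b')=(ab,0)$, so $\Pi$, $\Pi_0$, and the set of squares are unchanged.
\end{proof}

Identify $H^4(T^4)$ with $\ZZ$ using the generator $du_1\,dv_1\,du_2\,dv_2$, and put
\[
q_1(x,y)=x^2+12xy-y^2,\qquad q_2(x,y)=4x^2-2xy-9y^2.
\]

\begin{lemma}\label{lem:form}
For $P=P_i$, the $A$-invariant classes in $H^2(T^4)$ form a copy of $\ZZ^2$ on which the cup square is $2q_i$.
\end{lemma}

\begin{proof}
Represent the class $a\,du_1du_2+b\,dv_1dv_2+\sum S_{jk}\,du_jdv_k$ by the skew matrix
\[
\Omega=\begin{pmatrix}aJ&S\\-S^T&bJ\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
It is invariant exactly when $U^T\Omega U=(L^{-1})^T\Omega L^{-1}$. Omitting the blocks determined by skew-symmetry, this equation reads
\[
\begin{pmatrix}aJ&S+aJP\\ *&bJ+aP^TJP+P^TS-S^TP\end{pmatrix}
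=\begin{pmatrix}(a+b)J-S+S^T&S-bJ\\ *&bJ\end{pmatrix}.
\]
The upper right blocks give $aP=-bI$, so $a=b=0$ because $P$ is not scalar. The diagonal blocks then say that $S$ and $SP$ are symmetric. The integer solutions are
\[
S=\begin{pmatrix}x&y\\y&x+12y\end{pmatrix}\ \text{ for }P_1,\qquad
S=\begin{pmatrix}x&3y\\3y&4x-2y\end{pmatrix}\ \text{ for }P_2,
\]
with $x,y\in\ZZ$. The square of $\sum S_{jk}\,du_jdv_k$ is $2\det S=2q_i(x,y)$.
\end{proof}

\begin{proposition}\label{prop:square}
For $P=P_i$, the manifold $E$ has a generating square if and only if $q_i$ takes one of the values $\pm1$ on $\ZZ^2$.
\end{proposition}

\begin{proof}
Since $A-I$ is invertible, $A^*-I$ is invertible on $H^1(T^4)$ and, by Poincar\'e duality, on $H^3(T^4)$. The Wang sequence then shows that $H^1(Y)$ is pulled back from the base circle, and that restriction to the fiber gives isomorphisms
\[
H^2(Y)\cong H^2(T^4)^A,\qquad H^4(Y)\cong H^4(T^4)=\ZZ.
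\]
By the K\"unneth theorem, $H^2(E)=H^2(Y)\oplus H^2(T^m)$, and the second summand is the kernel of restriction to the fiber.

This summand is spanned by classes of square zero, namely the products of two degree $1$ classes. Conversely, it contains every class of square zero, because $q_i$ has non-square discriminant $148$ and so vanishes only at $(0,0)$. Therefore
\[
\Pi_0(E)=H^2(T^m)\cdot H^2(E),\qquad \Pi(E)=\Pi(Y)+\Pi_0(E).
\]
Restriction to the fiber kills $\Pi_0(E)$ and is injective on $\Pi(Y)$, so it embeds $\Pi(E)/\Pi_0(E)$ in $\ZZ$. By Lemma \ref{lem:form}, the image is generated by the entries of the Gram matrix of $2q_i$, which is
\[
\begin{pmatrix}2&12\\12&-2\end{pmatrix}\quad\text{or}\quad\begin{pmatrix}8&-2\\-2&-18\end{pmatrix}.
\]
In both cases the image is $2\ZZ$, and the images of the squares are the numbers $2q_i(x,y)$.
\end{proof}

\begin{lemma}\label{lem:pell}
The form $q_2$ takes neither of the values $\pm1$ on $\ZZ^2$.
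\end{lemma}

\begin{proof}
Suppose that $q_2(x,y)=\pm1$. Then $y$ is odd, so $\xi=(4x-y)+y\sqrt{37}$ is not divisible by $2$ in $\ZZ[\sqrt{37}]$. Its norm is $\xi\bar\xi=4q_2(x,y)=\pm4$. Both properties survive multiplication by $-1$ and by powers of the unit $6+\sqrt{37}$. This unit lies between $1$ and $16$, so we may assume that $\frac12\leq\xi\leq8$. Writing $\xi=s+t\sqrt{37}$, we find
\[
2|t|\sqrt{37}=|\xi-\bar\xi|\leq\xi+\frac4\xi\leq\frac{17}2.
\]
Hence $t=0$ and $\xi=2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $M=M_{P_1}$ and $M'=M_{P_2}$. Part (1) is Lemma \ref{lem:pi1} and part (2) is Theorem \ref{thm:equal}. Since $q_1(1,0)=1$, Lemma \ref{lem:surgery} and Proposition \ref{prop:square} show that $M$ has a generating square. Together with Lemma \ref{lem:pell}, they show that $M'$ does not. A product $K=S^p\times S^{n-p}$ with $0<p<n$ and $n\geq5$ has $\Pi(K)=0$, so by Lemma \ref{lem:surgery} this difference persists under connected sums with such products. This proves (3).
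\end{proof}

\section{Spinnable and Non-Spinnable Counter-Examples}\label{sec:spin}

\begin{proposition}
For each $n\geq 5$, the manifolds in Theorem \ref{thm:main} can be chosen both spinnable, or both non-spinnable.
\end{proposition}

\begin{proof}
The manifold $Y$ is diffeomorphic to the mapping torus of the linear map $A$, whose tangent bundle is pulled back from an oriented bundle over the circle. Hence $Y$ and $E$ are parallelizable. For $n\geq6$, the proof of Lemma \ref{lem:surgery} also shows that $H^2(M_P;\ZZ/2)$ injects into $H^2(E^\circ;\ZZ/2)$. So $w_2(M_P)=0$ for all $n\geq5$, and the pair constructed above is spinnable.

Now let $K$ be the nontrivial linear $S^{n-2}$-bundle over $S^2$. It is simply connected and has $w_2(K)\neq0$. Also $\Pi(K)=0$, since $H^2(K)$ is pulled back from $S^2$. The manifolds $M_{P_1}\#K$ and $M_{P_2}\#K$ are therefore non-spinnable, and they satisfy (1) and (3) by Lemmas \ref{lem:pi1} and \ref{lem:surgery}. Section \ref{sec:man} used nothing about $C$ except its boundary, so replacing $C$ with $C\#K$ there proves (2).
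\end{proof}

\end{document}
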